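\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\Lp}{\mathscr{L}_p(\omega_{\mathbf g},\omega_{\mathbf f})}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\fp}{\mathrm{fp}}
\DeclareMathOperator{\AJ}{AJ}
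\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[The twisted triple product $p$-adic Gross--Zagier formula]{A short proof of the $p$-adic Gross--Zagier formula for twisted triple products of finite slope families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the formula of Huang and Kazi relating twisted triple product $p$-adic $L$-functions to Hirzebruch--Zagier cycles. We extend the Abel--Jacobi image to a linear form on all overconvergent Hilbert cusp forms. This linear form is an eigenvector of Frobenius and satisfies Stokes' formula, and these two properties give the theorem at split and at inert primes.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to give a simpler proof of the $p$-adic Gross--Zagier formula of Huang and Kazi \cite[Theorems 1.2 and 1.3]{HK}. It expresses the value of a twisted triple product $p$-adic $L$-function at a balanced point through the syntomic Abel--Jacobi image of a generalized Hirzebruch--Zagier cycle.

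For triple products, the first formula of this kind is due to Darmon and Rotger \cite{DR}. Blanco-Chac\'on and Fornea \cite{BF} treated twisted triple products for ordinary families and split $p$, by computations close to those of Loeffler, Skinner and Zerbes \cite{LSZ}. Huang and Kazi removed both restrictions. They use the $L$-function that Kazi \cite{Kaz} constructed following Andreatta and Iovita \cite{AI}.

Let $L$ be a real quadratic field, $\mathfrak A\subset\Z$ a level, and $p$ a prime not dividing $\mathfrak A\, d_{L/\Q}$. Let $\omega_{\mathbf g}$ and $\omega_{\mathbf f}$ be Coleman families over $L$ and over $\Q$, of slope $\le a$, for which $\Lp$ is defined. Let $(P,Q)$ be a point at which they specialise to $p$-stabilisations of classical cuspidal eigenforms $g$ and $f$ of level $\mathfrak A$ and weights $\ell=(\ell_1,\ell_2)$ and $k$. Put $r_i=\ell_i-2$ and $r=r_1+r_2$. We suppose that the point is balanced, which means that
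\[
k-2=r-2s\qquad\text{for an integer } 0\le s\le\min(r_1,r_2).
\]
The cycle $\Delta_{\ell,k}$ and the classes $\omega_g$ and $\eta_f$ are recalled in \S\ref{ss:value} and \S\ref{ss:cycle}.

Let $\alpha,\beta$ be the Hecke roots at $p$ of the dual form $f^*$, with $\alpha$ the root selected by the family, and set
\[
x=p^{-s-1}\alpha^{-1},\qquad \mathscr E(f^*)=1-\beta/\alpha .
\]
For $\mathfrak p\mid p$ let $P_{\mathfrak p}(T)=(1-\alpha_{\mathfrak p}T)(1-\beta_{\mathfrak p}T)$ be the Hecke polynomial of $g$ for the normalised operator $T_0(\mathfrak p)$. If $p=\mathfrak p_1\mathfrak p_2$ splits, we shorten the index $\mathfrak p_i$ to $i$ and put
\[
\mathscr E_p(g,f^*)=P_2(\alpha_1x)P_2(\beta_1x),\qquad
\mathscr E_{0,p}(g,f^*)=1-\alpha_1\beta_1\alpha_2\beta_2x^2 .
\]
If $p$ is inert, we put $\mathscr E_p(g,f^*)=P_p(x)$.

\begin{theorem}[Huang--Kazi]\label{thm:split}
If $p$ splits in $L$, then
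\[
\Lp(P,Q)=\frac{(-1)^s}{s!\,\mathscr E(f^*)}\,\frac{\mathscr E_p(g,f^*)}{\mathscr E_{0,p}(g,f^*)}\,
\AJ_p(\Delta_{\ell,k})(\pi_1^*\omega_g\cup\pi_2^*\eta_f).
\]
\end{theorem}

\begin{theorem}[Huang--Kazi]\label{thm:inert}
If $p$ is inert in $L$, then
\[
\Lp(P,Q)=\frac{(-1)^s}{s!\,\mathscr E(f^*)}\,\mathscr E_p(g,f^*)\,
\AJ_p(\Delta_{\ell,k})(\pi_1^*\omega_g\cup\pi_2^*\eta_f).
\]
\end{theorem}

As in \cite{HK}, the statements presuppose that their terms are defined: the cycle lives on smooth projective models, the class $\eta_f$ exists, and $\alpha\neq\beta$. We need no further hypothesis. The sign of $\omega_g$ is a matter of convention, which is made explicit in Remark \ref{rem:sign}.

The proof consists in constructing a linear form $\Lambda$ on the space of \emph{all} overconvergent cusp forms $h$ of the weight of $g$, with the following properties. Here $V$ is the operator $q^\xi\mapsto q^{p\xi}$, and $g^{[\cP]}$ is the depletion of $g$ at all primes above $p$.
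\begin{enumerate}
\item[(a)] $\Lambda(g)=\AJ_p(\Delta_{\ell,k})(\pi_1^*\omega_g\cup\pi_2^*\eta_f)$.
\item[(b)] $\Lambda(Vh)=x\Lambda(h)$.
\item[(c)] $\Lambda(g^{[\cP]})=(-1)^ss!\,\mathscr E(f^*)\,\Lp(P,Q)$.
\item[(d)] If $p$ splits, then $\Lambda(h)=0$ whenever all exponents in the $q$-expansion of $h$ are prime to $\mathfrak p_1$ and divisible by $\mathfrak p_2$. The same holds with the two primes exchanged.
\end{enumerate}
Theorem \ref{thm:inert} is immediate from (a)--(c). Theorem \ref{thm:split} follows by solving three linear equations supplied by (d).

The form $\Lambda$ is defined on a relative cohomology group. Relative cohomology is the basis of the pullback method of Sangiovanni Vincentelli and Skinner. Huang, Kazi and Marannino \cite{HKM} apply that method to diagonal classes and remark that it also applies to Hirzebruch--Zagier classes; theirs is the closest earlier simplification that we know. Both \cite{HK} and \cite{HKM} annihilate the class of the eigenform by a polynomial in Frobenius and then integrate the result. In the split case of \cite{BF,HK}, this takes a decomposition of a quartic polynomial in two partial Frobenii, the description in \cite{TX} of the cohomology of the ordinary locus, and a primitive made of three pieces. Our observation is that Frobenius weights allow one to extend the Abel--Jacobi image to forms that are neither classical nor exact, and this makes these steps unnecessary. We need no \'etale cohomology and no computation with the overconvergent projection, and weight $(2,2,2)$ is not a separate case. Finite polynomial cohomology is used once, with constant coefficients, to unwind the definition of $\AJ_p$.

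The analytic difficulty, which kept the inert case out of \cite{BF}, is the overconvergence of the primitive of a depleted form. In \cite{HK} it is taken from the theory of \cite{Kaz}. We prove it directly with a geometric series (Lemma \ref{lem:primitive}), so that this theory serves only to define $\Lp$. The idea of starting from a congruence on $q$-expansions and carrying the convergence past the ordinary locus comes from \cite{AI} and \cite{GPR}; see also \cite[Theorem 2]{LSZ} for split $p$. The remark on exponents behind (d) is already in \cite{DR,BF}.

\vspace{2pt}
\paragraph{\textbf{Notations}.}
$K$ is a sufficiently large finite extension of $\Q_p$, and $\xi\mapsto\xi_1,\xi_2$ are the two embeddings of $L$ in $K$. The first is the direction in which $\nabla$ is iterated in the definition of $\Lp$. If $p$ splits, the $i$-th embedding induces $\mathfrak p_i$. We write $\langle\ ,\ \rangle$ for the Petersson product and $\langle\ ,\ \rangle_{\dR}$ for Poincar\'e pairings. As in \cite[\S3]{HK}, test vectors are not distinguished in the notation. An eigenvalue of the $p^m$-power Frobenius has \emph{weight} $w$ if all its complex absolute values are $p^{mw/2}$.

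\section{The twisted triple product $p$-adic $L$-function}

\subsection{Generalities on Hilbert modular forms}\label{ss:general}
The facts in this subsection are standard \cite{Katz,AG,KL}. Let $Y$ be the Hilbert modular scheme for $G_L^*$ of level $K_{11}(\mathfrak A\cO_L)$, and let $C$ be the open modular curve of level $K_{11}(\mathfrak A)$. Let $\cA\to Y$ and $\cE\to C$ be the universal objects, and let $\zeta\colon C\to Y$ classify $\cE\otimes\cO_L$. Fix a smooth projective toroidal compactification $X$ of $Y$. All of these are defined over $\Z_p$, and we extend scalars to $\cO_K$.

The canonical extension of $\cH^1_{\dR}(\cA/Y)$ splits along the two embeddings as $\cH_1\oplus\cH_2$, with Hodge lines $\uo_i\subset\cH_i$. The Kodaira--Spencer map gives $\Omega^1_X(\log)=\Omega_1\oplus\Omega_2$ with $\Omega_i\cong\uo_i^{2}$.

By the $q$-expansion of a section we mean its expansions at the cusps $\infty$, one on each geometric component. The exponents $\xi$ lie in the inverse different. Put $d_iq^\xi=\xi_iq^\xi$. The canonical bases $\omega_i,\eta_i$ of $\cH_i$ and $dq_i/q_i$ of $\Omega_i$ satisfy
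\begin{equation}\label{eq:GM}
dq^\xi=\sum_i d_i(q^\xi)\frac{dq_i}{q_i},\qquad \nabla\omega_i=\frac{dq_i}{q_i}\otimes\eta_i,\qquad\nabla\eta_i=0 .
\end{equation}
On $C$ we use the same letters without indices, and $\langle\omega,\eta\rangle_{\dR}=1$. Pulling back along $\zeta$ and $z\mapsto z\otimes1$ erases the indices and sends $q^\xi$ to $q^{\xi_1+\xi_2}$. An expansion is \emph{$i$-depleted} if it involves only exponents with $p\nmid\xi_i$.

Choose a Frobenius-stable set of zero-dimensional boundary strata of the special fibre of $X$, one above each cusp $\infty$, and call them the \emph{corners}. A section defined on a Zariski neighbourhood of the corners in the formal ordinary locus still has a $q$-expansion. This expansion determines the section and detects its divisibility by $p^n$.

Division by the canonical subgroup gives overconvergent $K$-linear lifts $\Phi$ of the $p$-power Frobenius over the ordinary loci. They act on $X$, on $C$ and on the powers of $\cA$ and $\cE$, compatibly with $z\mapsto z\otimes 1$. We also write $\Phi$ for pullback. Up to a permutation of the cusps, it sends $q^\xi,\omega_i,\eta_i$ to $q^{p\xi},p\omega_i,\eta_i$. The operator $V\colon q^\xi\mapsto q^{p\xi}$ on the bundles $\uo_1^{n_1}\otimes\uo_2^{n_2}$ comes from isomorphisms $\Phi^*\uo_i\cong\uo_i$, which are integral over the ordinary locus. The level structures are normalised as in \cite{HK}, so that $V=V_0(p)$ with no diamond operator.

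Let $S^\dagger_\ell$ be the space of overconvergent arithmetic cusp forms of the weight and level of $g$. If $p$ splits, then $V=V_1V_2$ on $S_\ell^\dagger$, with commuting operators $V_i=V_0(\mathfrak p_i)$. The Hecke recursions for $g$ say that
\begin{equation}\label{eq:Hecke}
g^{[\cP]}=P_1(V_1)P_2(V_2)g\quad(p\text{ split}),\qquad g^{[\cP]}=P_p(V)g\quad(p\text{ inert}).
\end{equation}
In the split case $P_1(V_1)g$ is the $\mathfrak p_1$-depletion of $g$. Hence for $j\geq1$ the form $V_2^jP_1(V_1)g$ involves only exponents with $p\nmid\xi_1$ and $p\mid\xi_2$. The same holds with the indices exchanged.

\subsection{Primitives of depleted forms}
Let $\cV=\cH_1^{\otimes r_1}\otimes\cH_2^{\otimes r_2}$ and $e_\emptyset=\omega_1^{\otimes r_1}\otimes\omega_2^{\otimes r_2}$. For $J\subset\{1,\dots,r_1\}$, let $e_J$ be obtained from $e_\emptyset$ by putting $\eta_1$ in the positions $J$. A form $h\in S^\dagger_\ell$ gives the overconvergent $\cV$-valued $2$-form
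\[
\omega_h=h(q)\,\frac{dq_1}{q_1}\wedge\frac{dq_2}{q_2}\otimes e_\emptyset,
\qquad\text{and}\qquad \Phi\omega_h=p^{r+2}\omega_{Vh}.
\]

\begin{lemma}\label{lem:primitive}
If $h\in S_\ell^\dagger$ is $1$-depleted, then $\omega_h=\nabla G$ for an overconvergent section $G$ of $\Omega^1_X(\log)\otimes\cV$ with $q$-expansion
\begin{equation}\label{eq:G}
G=\frac{dq_2}{q_2}\otimes\sum_{J}(-1)^{|J|}\,|J|!\;\bigl(d_1^{-1-|J|}h\bigr)\,e_J .
\end{equation}
Symmetrically, if $h$ is $2$-depleted, then $\omega_h$ has an overconvergent primitive involving the same exponents as $h$.
\end{lemma}

\begin{proof}
Put $\cM=\Omega_2\otimes\cH_1^{\otimes r_1}\otimes\uo_2^{\otimes r_2}$. By \eqref{eq:GM}, $\nabla$ maps $\cM$ to $\Omega_1\otimes\cM$ and acts on expansions as $\frac{dq_1}{q_1}\wedge(d_1+N)$. Here $N$ is the sum, over the first $r_1$ positions, of the commuting square-zero operators $\omega_1\mapsto\eta_1\mapsto0$. Thus $N^p\equiv0 \pmod p$ and $N^je_\emptyset=j!\sum_{|J|=j}e_J$.

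On $1$-depleted expansions $d_1+N$ has the inverse $\sum_j(-N)^jd_1^{-1-j}$. So a $1$-depleted solution of $\nabla G=\omega_h$ in $\cM$ must have the expansion \eqref{eq:G}, and such solutions over Zariski opens containing the corners will glue. It therefore suffices to find an overconvergent one near any finite Frobenius-stable set of ordinary closed points containing the corners. We shrink the neighbourhood freely.

\emph{Step 1: a geometric series.} Let $M=p(p^2-1)$, and choose a local generator $b_0\,dq_1/q_1$ of $\Omega_1$. Modulo $p$, a monomial in the partial Hasse invariants is a generator of $\Omega_1^{\otimes M}$ with expansion $(dq_1/q_1)^M$. So there is a function $c_0$ with $c_0\equiv b_0^M\pmod p$. Applying $V$, we get an overconvergent generator $\epsilon=b\,dq_1/q_1$ and an overconvergent function $c\equiv b^M \pmod p$, where $b$ and $c$ are series in the $q^{p\xi}$. Multiplication by such a series preserves $1$-depleted expansions and commutes with $d_1$ modulo $p$.

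Consider the differential operators
\[
D=\epsilon^{-1}\nabla=b^{-1}(d_1+N),\qquad R=1-D^Mc
\]
on $\cM$. On integral $1$-depleted expansions we have
\[
D^Mc\equiv(d_1+N)^M\equiv d_1^M\equiv1\pmod p .
\]
Scale $h$ so that $w=\epsilon^{-1}\omega_h$ is integral. Then $R^nw$ is $1$-depleted and divisible by $p^n$ over the ordinary locus. Hence
\[
G=D^{M-1}c\sum_{n\ge0}R^nw
\]
is a $1$-depleted solution of $DG=w$.

\emph{Step 2: the series overconverges.} We may take the neighbourhood to be $\{t\ne0\}$, for a section $t$ of an ample line bundle on $X$. For some $m$, both $R$ and $w$ are defined on $\{|t|^m\ge|p|\}$. Cover $X$ by finitely many formal affines $\operatorname{Spf}S$ on which the ample bundle and $\cM$ are trivial, and put $S'=S\langle T\rangle/(t^mT-p)$.

Since $t$ is not a zero divisor modulo $p$, the ring $S'/T=S/p$ embeds in $S\langle1/t\rangle/p$. Also $T$ is $p$ times a unit in $S\langle1/t\rangle$. By induction on $j$, an element of $S'$ that is divisible by $p^j$ in $S\langle1/t\rangle$ is divisible by $T^j$ in $S'$.

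Differential operators on an affinoid are bounded. So, after scaling $h$ again, there is an integer $\nu\ge0$ such that every $p^{\nu n}R^nw$ has coordinates in $S'$. By Step 1 and the previous paragraph, these coordinates are divisible by $T^{(\nu+1)n}$. The coordinates of $R^nw$ therefore lie in $(p/t^{m(\nu+1)})^nS'$, and the series converges on the strict neighbourhood $\{|t|^{m(\nu+1)}>|p|\}$.
\end{proof}

\subsection{Specialisation at a balanced point}\label{ss:value}
Let $\cS=\Sym^{k-2}\cH^1_{\dR}(\cE/C)$, and let $H=H^1_{\rig}(C^{\mathrm{ord}},\cS)$ be the space of overconvergent $\cS$-valued $1$-forms modulo exact ones. We use the following facts from \cite{Co}. The space $H$ is finite-dimensional. It contains the parabolic cohomology $H_{\mathrm{par}}$, which has weight $k-1$, and $H/H_{\mathrm{par}}$ has larger weights. The operator $V=p^{1-k}\Phi$ is invertible on $H$. Its inverse is induced by the operator $U$, which kills every form whose $q$-expansion has only exponents prime to $p$.

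By definition, $\eta_f$ is the $f$-isotypic class in $H_{\mathrm{par}}$ such that $\Phi\eta_f=\alpha\eta_f$ and
\[
\langle\omega_{f'},\eta_f\rangle_{\dR}=\frac{\langle f',f^*\rangle}{\langle f^*,f^*\rangle}
\]
for all cusp forms $f'$ of weight $k$ and level $\mathfrak A$. Let $\lambda\colon H\to K$ be equal to $\langle\ \cdot\ ,\eta_f\rangle_{\dR}$ on $H_{\mathrm{par}}$ and to zero on its $\Phi$-stable complement. It is an eigenfunctional for the Hecke operators away from $p\mathfrak A$, with the eigenvalues of $f^*$. Since $\Phi$ multiplies the Poincar\'e pairing by $p^{k-1}$, we also have
\begin{equation}\label{eq:lambda}
\lambda\circ\Phi=p^{k-1}\alpha^{-1}\lambda,\qquad\lambda\circ U=\alpha\lambda .
\end{equation}

We now recall how the value $\Lp(P,Q)$ is defined (\cite{Kaz}, \cite[\S3.2]{HK}). One starts from the nearly overconvergent form $\Xi=\zeta^*\nabla^{(-s-1,0)}g^{[\cP]}$. It has order at most $r_1-s\le k-2$, so it is an overconvergent $\cS$-valued $1$-form, and by construction its $q$-expansion is
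\begin{equation}\label{eq:Xi}
\Xi=\sum_{j=0}^{r_1-s}\binom{-s-1}{j}\,j!\binom{r_1-s}{j}\,
\zeta^*\bigl(d_1^{-s-1-j}g^{[\cP]}\bigr)\,\frac{dq}{q}\otimes\omega^{k-2-j}\eta^j .
\end{equation}
One applies the overconvergent projection $H^\dagger$, which changes $\Xi$ by an exact form, and the slope projector $e^{\le a}$. One then projects to the generalised eigenspace on which $U$ has eigenvalue $\alpha$ and the Hecke operators away from $p\mathfrak A$ have the eigenvalues of $f^*$. The result is the $p$-stabilisation $(1-\beta V)f'$ of an $f^*$-isotypic form $f'$ of level $\mathfrak A$, and
\[
\Lp(P,Q)=\frac{\langle f',f^*\rangle}{\langle f^*,f^*\rangle}.
\]

\begin{remark}
This description requires no extra bound on the slope. If $v_p(\alpha)<k-1$, the generalised eigenspace consists of $p$-stabilisations by Coleman's classicality theorem, since $\alpha\ne\beta$. If $v_p(\alpha)=k-1$, the same holds unless the eigensystem is $\theta$-critical \cite{Bel}. In that case the Galois representation of $f$ splits at $p$ \cite{BE}. The $f$-isotypic classes with $\Phi=\alpha$ then lie in $\Fil^{k-1}$ and are orthogonal to all cusp forms, so $\eta_f$ does not exist.
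\end{remark}

\begin{lemma}\label{lem:value}
We have $\lambda(\Xi)=\mathscr E(f^*)\,\Lp(P,Q)$.
\end{lemma}

\begin{proof}
The functional $\lambda$ kills exact forms. Being an eigenfunctional, it also kills the part of slope $>a$, on which $U-\alpha$ is invertible, and all the other generalised eigenspaces of slope $\le a$. Hence $\lambda(\Xi)=\lambda((1-\beta V)f')=(1-\beta/\alpha)\lambda(f')$. By the definition of $\eta_f$, we have $\lambda(f')=\Lp(P,Q)$.
\end{proof}

\section{Hirzebruch--Zagier cycles and their Abel--Jacobi images}

\subsection{The cycle}\label{ss:cycle}
Let $\gamma=r-s$, and define $\varphi=(\varphi_1,\varphi_2)\colon\cE^\gamma\to\cA^r\times\cE^{k-2}$ by
\[
\varphi_1(z)=(z_1\otimes1,\dots,z_\gamma\otimes1,\ z_1\otimes1,\dots,z_s\otimes1),\qquad
\varphi_2(z)=(z_{s+1},\dots,z_\gamma).
\]
The data in \cite[\S3.3]{HK} include an extension $\varphi\colon\mathscr W_\gamma\to\mathscr U\times\mathscr W_{k-2}$ to smooth projective compactifications over $\cO_K$. The Hirzebruch--Zagier cycle is a null-homologous cycle of the form
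\[
\Delta_{\ell,k}=(\theta_\ell\times\theta_k)_*\varphi_*[\mathscr W_\gamma].
\]
In higher weight, $\theta_\ell$ and $\theta_k$ are the idempotent correspondences of \cite[\S5]{BF}. In weight $(2,2,2)$, each is the identity minus the map that contracts every component to a base point. All we use about them is that $\theta_\ell^*\omega_g=\omega_g$ and $\theta_k^*\eta_f=\eta_f$. Here $\eta_f$ is viewed on $\mathscr W_{k-2}$ by identifying $H_{\mathrm{par}}$ with the image of $H^1_{\dR,c}(C_K,\cS)$, and $\omega_g$ is viewed on $\mathscr U$ as follows.

Embed $\cV$ in $\cH^r_{\dR}(\cA^r/Y)$ by pulling back the $n$-th tensor factor from the $n$-th copy of $\cA$ and multiplying in the order
\begin{equation}\label{eq:order}
(\gamma+1,\,1),\ (\gamma+2,\,2),\ \dots,\ (\gamma+s,\,s),\ \ s+1,\ \dots,\ \gamma .
\end{equation}
Then each $\omega_h$ is a closed overconvergent $(r+2)$-form on $\cA^r$. We have $\varphi_1^*\omega_h=0$, since $\cE^\gamma_K$ has dimension $\gamma+1<r+2$. The form $\omega_g$ is regular on $\mathscr U_K$, and its class is the one in the theorems.

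Let $\tau\colon\cH^r_{\dR}(\cE^\gamma/C)\to\cS$ be integration along the fibres of $\varphi_2$, followed by the projection of $\cH^{k-2}_{\dR}(\cE^{k-2}/C)$ onto $\cS$. This map is horizontal and satisfies $\tau\Phi=p^s\Phi\tau$. On $\cV$ we have
\begin{equation}\label{eq:tau}
\tau\varphi_1^*(v_1\otimes\dots\otimes v_r)=\prod_{n=1}^s\langle v_{\gamma+n},v_n\rangle_{\dR}\cdot v_{s+1}\cdots v_\gamma ,
\end{equation}
where the $v_n$ on the right are pulled back to $\cE$.

\begin{remark}\label{rem:sign}
The sign of $\omega_g$ depends on the order in which the odd-degree factors are multiplied, and \cite{HK} leaves this order implicit. The order \eqref{eq:order} gives the expansions under $\tau$ displayed in \cite[\S\S3.4--3.5]{HK}. The increasing order would multiply $\omega_g$ by $(-1)^{sk+s(s+1)/2}$.
\end{remark}

\subsection{The Abel--Jacobi image as a linear form}
We use three general results.

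\smallskip
\noindent\textbf{(W)} \emph{Weights} \cite{Ber,KM,Ch}. Let $Z$ be smooth and projective over a finite field, and let $Z^\circ\subset Z$ be open. Then $H^i_{\rig}(Z^\circ)$ is finite-dimensional, $H^i_{\rig}(Z)$ has weight $i$, and the cokernel of $H^i_{\rig}(Z)\to H^i_{\rig}(Z^\circ)$ has weights $>i$.

\smallskip
\noindent\textbf{(M)} \emph{Vanishing of $H^1$} \cite[Chapter IX]{Ma}. An irreducible lattice in $\mathrm{SL}_2(\mathbb R)^2$ has $H^1=0$ with coefficients in any finite-dimensional complex representation. By comparison with Betti cohomology, $H^1_{\dR}(Y_K,\cH^r_{\dR}(\cA^r/Y))=0$.

\smallskip
\noindent\textbf{(B)} \emph{The map $\AJ_p$} (\cite{Bes}; see also \cite{DM} for the functoriality of cycle classes). The rigid cohomology of smooth $\cO_K$-schemes is computed by functorial complexes, on which a $K$-linear power $F$ of Frobenius acts. For $\mathscr X$ smooth and projective there are exact sequences
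\[
0\to H^{i-1}_{\dR}(\mathscr X_K)/\Fil^n\xrightarrow{\ \iota\ }H^i_{\fp}(\mathscr X,n)\to\Fil^nH^i_{\dR}(\mathscr X_K)\to0,
\]
compatible with correspondences. If $w$ is a cocycle in $\Fil^n$, every lift of its class is represented by a triple $(\Psi;w,u)$. Here $\Psi$ is a polynomial whose roots have weight $i$, and $u$ is a rigid cochain with $du=\Psi(F)w$. One has $\iota(y)=(\Psi;0,\Psi(F)y)$, and $\iota(y)\cup\tilde z=\iota(y\cup z)$ if $\tilde z$ lifts $z$. For a null-homologous cycle $\Delta$, the number $\AJ_p(\Delta)(z)$ is the pairing of $\Delta$ with any lift $\tilde z$ of $z$. For this pairing $\theta_*$ is adjoint to $\theta^*$, and $\varphi_*[\mathscr W_\gamma]$ pairs with $\tilde z$ to give $\tr(\iota^{-1}\varphi^*\tilde z)$.

\smallskip
Let $Y^\dagger$, $A$ and $B$ be the dagger spaces attached to the ordinary loci of $Y$, $\cA^r$ and $\cE^\gamma$. Their de Rham cohomology, written $H^n$, is the rigid cohomology of their special fibres. Recall that the cohomology of an abelian scheme is the direct sum of the cohomology groups of the base with coefficients in the sheaves $\cH^j_{\dR}$, these being the $2^j$-eigenspaces of $[2]^*$. Projecting to the summand $j=r$ and applying $\tau$ gives a map $\tau\colon H^{r+1}(B)\to H$. By \eqref{eq:lambda},
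\[
\lambda\tau\circ\Phi=\mu\,\lambda\tau,\qquad\text{where }\ \mu=p^{s+k-1}\alpha^{-1}=p^{r+2}x .
\]
Since $\alpha$ has weight $k-1$, the number $\mu$ has weight $2s+k-1=r+1$.

The relative cohomology of $\varphi_1\colon B\to A$ sits in a $\Phi$-equivariant exact sequence
\[
H^{r+1}(A)\xrightarrow{\ \varphi_1^*\ }H^{r+1}(B)\xrightarrow{\ \delta\ }H^{r+2}(A,B)\longrightarrow H^{r+2}(A).
\]
A cocycle $w$ on $A$ with $\varphi_1^*w=0$ has a relative class $[w,0]$. We normalise the sign of $\delta$ so that $[du,0]=\delta[\varphi_1^*u]$ whenever $\varphi_1^*du=0$.

\begin{lemma}\label{lem:Lambda}
There is a unique linear form $\Lambda$ on $H^{r+2}(A,B)$ with $\Lambda\circ\delta=\lambda\tau$ and $\Lambda\circ\Phi=\mu\Lambda$.
\end{lemma}

\begin{proof}
A $\mu$-eigenfunctional factors through the projection to the generalised $\mu$-eigenspace, which we denote by a subscript. By (W) we have $H^{r+2}(A)_\mu=0$, so $\delta$ induces an isomorphism
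\[
H^{r+1}(B)_\mu/\varphi_1^*H^{r+1}(A)_\mu\cong H^{r+2}(A,B)_\mu .
\]
It remains to see that $\tau\varphi_1^*$ kills $H^{r+1}(A)_\mu$. By (W) again, a class in this space comes from $\mathscr U$, and hence from $H^{r+1}_{\dR}(\cA^r_K)$. On the latter group $\tau\varphi_1^*$ factors through the summand $H^1_{\dR}(Y_K,\cH^r_{\dR}(\cA^r/Y))$, which is zero by (M).
\end{proof}

For $h\in S_\ell^\dagger$ we put $\Lambda(h)=\Lambda([\omega_h,0])$.

\begin{prop}\label{prop:Lambda}
Let $h\in S_\ell^\dagger$.
\begin{enumerate}
\item $\Lambda(g)=\AJ_p(\Delta_{\ell,k})(\pi_1^*\omega_g\cup\pi_2^*\eta_f)$.
\item $\Lambda(Vh)=x\Lambda(h)$.
\item \textup{(Stokes' formula.)} If $\omega_h=\nabla G$ for an overconvergent $\cV$-valued $1$-form $G$, then $\Lambda(h)=\lambda(\tau\varphi_1^*G)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose lifts of $\omega_g$ to $H^{r+2}_{\fp}(\mathscr U,\gamma+2)$ and of $\eta_f$ to $H^{k-1}_{\fp}(\mathscr W_{k-2},0)$. Their images under $\theta_\ell^*$ and $\theta_k^*$ are again lifts, say $\tilde\omega=(\Psi;\omega_g,u)$ and $\tilde\eta$. By weights, $\Psi(F)$ is invertible on $H^{r+1}_{\dR}(\mathscr W_{\gamma,K})$. So $\varphi_1^*\tilde\omega=(\Psi;0,\varphi_1^*u)=\iota(y)$, where $y$ is defined by $\Psi(F)y=[\varphi_1^*u]$. By (B),
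\[
\AJ_p(\Delta_{\ell,k})(\pi_1^*\omega_g\cup\pi_2^*\eta_f)
=\tr\iota^{-1}(\varphi_1^*\tilde\omega\cup\varphi_2^*\tilde\eta)
=\langle y,\varphi_2^*\eta_f\rangle_{\dR}=\langle\varphi_{2*}y,\eta_f\rangle_{\dR}.
\]
As $\eta_f$ comes from $H^1_{\dR,c}(C_K,\cS)$, the last pairing sees only the $H^1_{\dR}(C_K,\cS)$-component of the restriction of $\varphi_{2*}y$ to $\cE^{k-2}_K$. This component is $\tau y$. It has weight $k-1$, so it lies in $H_{\mathrm{par}}$, and the pairing equals $\lambda(\tau y)$.

Now restrict $\omega_g$, $u$ and $y$ to $A$ and $B$. The lift $\Phi$ commutes with $\varphi_1$, so $F$ acts on $H^{r+2}(A,B)$ as a power $\Phi^m$. In this group
\[
\Psi(F)[\omega_g,0]=[du,0]=\delta[\varphi_1^*u]=\Psi(F)\,\delta y .
\]
Applying $\Lambda$ gives $\Psi(\mu^m)\Lambda(g)=\Psi(\mu^m)\lambda(\tau y)$. The roots of $\Psi$ have weight $r+2$, so $\Psi(\mu^m)\ne0$ and $\Lambda(g)=\lambda(\tau y)$.

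(2) This follows from $\Phi\omega_h=p^{r+2}\omega_{Vh}$ and $\mu=p^{r+2}x$.

(3) Let $\cI\subset\Omega^\bullet_A$ be the ideal generated by the $1$-forms of the base, so that $\cI^3=0$. The $2^r$-eigenspace of $[2]^*$ in $\mathbb H^{r+i}(A,\cI^i/\cI^{i+1})$ is $\Gamma(Y^\dagger,\Omega^i\otimes\cH^r_{\dR})$. On these eigenspaces, the connecting map of
\[
0\to\cI^2\to\cI\to\cI/\cI^2\to0
\]
is $\nabla$, by the definition of the Gauss--Manin connection \cite{KO}. Hence $G$ is represented by a cochain $u$ of $\cI$ with $du=\omega_h$. By functoriality, $\varphi_1^*u$ is a cocycle on $B$ representing $\varphi_1^*G$. Thus $\Lambda(h)=\Lambda(\delta[\varphi_1^*u])=\lambda(\tau\varphi_1^*G)$.
\end{proof}

\subsection{Two formulae on $q$-expansions}
Properties (a) and (b) of the introduction are now proved. The other two follow by applying Stokes' formula to the primitives of Lemma \ref{lem:primitive}.

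\begin{prop}\label{prop:q}
The linear form $\Lambda$ has the following values.
\begin{enumerate}
\item $\Lambda(g^{[\cP]})=(-1)^ss!\,\mathscr E(f^*)\,\Lp(P,Q)$.
\item $\Lambda(h)=0$ if $h\in S_\ell^\dagger$ involves only exponents with $p\nmid\xi_1$ and $p\mid\xi_2$, or only exponents with $p\mid\xi_1$ and $p\nmid\xi_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $h=g^{[\cP]}$ in \eqref{eq:G}. Since $s\le r_1\le\gamma$, formula \eqref{eq:tau} pairs each of the first $s$ entries of $e_J$ with $\omega$. So $\tau\varphi_1^*e_J=0$ unless $J\supset\{1,\dots,s\}$. There are $\binom{r_1-s}{j}$ such sets $J$ of size $s+j$, and each gives $\omega^{k-2-j}\eta^j$. Therefore
\[
\tau\varphi_1^*G=\sum_{j=0}^{r_1-s}(-1)^{s+j}(s+j)!\binom{r_1-s}{j}\,
\zeta^*\bigl(d_1^{-s-1-j}g^{[\cP]}\bigr)\,\frac{dq}{q}\otimes\omega^{k-2-j}\eta^j .
\]
Since $(-1)^j(s+j)!=s!\,j!\binom{-s-1}{j}$, comparison with \eqref{eq:Xi} gives $\tau\varphi_1^*G=(-1)^ss!\,\Xi$. We conclude by Stokes' formula and Lemma \ref{lem:value}.

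(2) Lemma \ref{lem:primitive} gives a primitive $G$ of $\omega_h$ with the same exponents as $h$. For these exponents $\xi_1+\xi_2$ is prime to $p$, so $U$ kills $\tau\varphi_1^*G$. By Stokes' formula and \eqref{eq:lambda}, $\Lambda(h)=\alpha^{-1}\lambda(U\tau\varphi_1^*G)=0$.
\end{proof}

By part (1) of each of the last two propositions, it only remains to express $\Lambda(g^{[\cP]})$ in terms of $\Lambda(g)$.

\subsection{The split case}
\begin{proof}[Proof of Theorem \ref{thm:split}]
Write $P_i(T)=1-a_iT+b_iT^2$, so that $\mathscr E_{0,p}=1-b_1b_2x^2$. By \S\ref{ss:general} and Proposition \ref{prop:q}(2),
\begin{equation}\label{eq:vanish}
\Lambda\bigl(V_2^jP_1(V_1)g\bigr)=0=\Lambda\bigl(V_1^jP_2(V_2)g\bigr)\qquad(j\ge1).
\end{equation}
Since $\Lambda\circ V_1V_2=x\Lambda$, three of these relations read
\begin{align*}
\Lambda(V_2g)&=a_1x\,\Lambda(g)-b_1x\,\Lambda(V_1g),\\
\Lambda(V_1g)&=a_2x\,\Lambda(g)-b_2x\,\Lambda(V_2g),\\
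\Lambda(V_1^2g)&=a_2x\,\Lambda(V_1g)-b_2x^2\Lambda(g).
\end{align*}
The first two give $\mathscr E_{0,p}\,\Lambda(V_1g)=x(a_2-a_1b_2x)\Lambda(g)$. By \eqref{eq:Hecke}, \eqref{eq:vanish} and the third,
\[
\Lambda(g^{[\cP]})=\Lambda\bigl(P_1(V_1)g\bigr)=\mathscr E_{0,p}\,\Lambda(g)-(a_1-a_2b_1x)\Lambda(V_1g).
\]
Hence
\[
\mathscr E_{0,p}\,\Lambda(g^{[\cP]})=\bigl(\mathscr E_{0,p}^2-x(a_1-a_2b_1x)(a_2-a_1b_2x)\bigr)\Lambda(g).
\]
The factor on the right is
\[
1-a_1a_2x+(a_1^2b_2+a_2^2b_1-2b_1b_2)x^2-a_1a_2b_1b_2x^3+b_1^2b_2^2x^4
=P_2(\alpha_1x)P_2(\beta_1x)=\mathscr E_p .
\]
Finally, $b_1b_2$ is $p^{r+2}$ times a root of unity. So $b_1b_2x^2$ has complex absolute value $p^{-1}$, and $\mathscr E_{0,p}\neq0$. Thus $\Lambda(g^{[\cP]})=(\mathscr E_p/\mathscr E_{0,p})\Lambda(g)$, which is the theorem.
\end{proof}

\subsection{The inert case}
\begin{proof}[Proof of Theorem \ref{thm:inert}]
By \eqref{eq:Hecke} and Proposition \ref{prop:Lambda}(2),
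\[
\Lambda(g^{[\cP]})=\Lambda(P_p(V)g)=P_p(x)\Lambda(g)=\mathscr E_p(g,f^*)\,\Lambda(g).\qedhere
\]
\end{proof}

\end{document}
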